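\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Regular and linearly stable $3D$ gravastars in massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we construct $(2+1)$-dimensional ($3D$) gravastars in anti-de Sitter (AdS) massive gravity and study their stability under all linear perturbations. We first show that the known model has a central curvature singularity, which is forced by the winding of the St\"uckelberg field. We remove it by letting the thin shell carry this winding, so that the graviton is massive outside the shell and massless in the core. We then reduce the perturbations, including their gravitational backreaction, to a system with a conserved energy. For a de Sitter core, we obtain a necessary and sufficient condition for stability in closed form. The stable shells obey the dominant energy condition. With a causal sound speed, they exist at every mass between that of AdS and that of the extremal black hole, and they reach arbitrarily large surface redshift. All gravastars of the model are unstable if the graviton mass vanishes or if the exterior is that of a black hole. In conclusion, the graviton mass is what makes stable $3D$ gravastars possible in this model.
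\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave observations bound the mass of the graviton from above \cite{LIGO}, and it is natural to ask what such a mass would do to compact objects. The linear theory of a massive graviton is due to Fierz and Pauli \cite{FP}. Its generic nonlinear extensions contain a ghost \cite{BD}, which de Rham, Gabadadze and Tolley (dRGT) removed by a special choice of the mass terms \cite{dRGT}. Vegh later considered these terms with a singular reference metric \cite{Vegh}. Black holes \cite{Hendi,Cao} and stars \cite{Hansraj} have been studied in this dRGT-like theory.

Gravastars were introduced by Mazur and Mottola as horizonless alternatives to black holes, with a de Sitter core inside a shell of stiff matter \cite{MM}. Visser and Wiltshire found thin-shell models that are stable under radial perturbations \cite{VW}. Nonradial perturbations are a more severe test. Yang, Bonga and Pan showed that a shell with positive density and pressure is unstable at high multipoles \cite{Yang}. Pitre, Schneider and Poisson found growing modes at all multipoles $l\geq2$ for shells with a flat interior \cite{Pitre}. Recently, Macedo and Pani revisited the gravastar with zero surface density of Ref. \cite{Pani}. They found that near the black hole limit its stability requires a sound speed far above that of light \cite{Macedo}. A possible way out was noticed in Newtonian theory by Bi\v{c}\'{a}k and Schmidt, who pointed to shells whose tension balances a repulsive force \cite{Bicak}.

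In $3D$ spacetime, where the black hole is that of Ba\~{n}ados, Teitelboim and Zanelli (BTZ) \cite{BTZ}, such questions can be treated exactly. Rahaman et al. constructed $3D$ gravastars in general relativity (GR) \cite{Rahaman}, and Bunney and Mann classified the radial stability of shells between BTZ regions \cite{Bunney}. The work closest to ours is that of Barzegar, Eslam Panah, Bordbar and Bigdeli \cite{Source}, who proposed a $3D$ gravastar in dRGT-like massive gravity. They described its interior as free of singularities and judged its stability by a sound speed parameter, which probes only radial deformations.

In this paper, we show that the interior of Ref. \cite{Source} is singular, and we replace it by a regular one while keeping the same family of exteriors. For the resulting model we solve the linear stability problem in all angular modes. Our main result is the necessary and sufficient condition (\ref{crit}) for a de Sitter or flat core. In contrast with the results of Refs. \cite{Yang,Pitre,Macedo}, it is met by shells of positive density and causal sound speed, even at arbitrarily large redshift.

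The paper is organized as follows. Section II gives the field equations. In section III, we build the three regions of the gravastar and join them. Section IV contains the stability analysis. In section V, we determine the masses and redshifts of the stable gravastars. We close with a summary and the limitations of our results.

\section{Field Equations in Massive Gravity}

We use the signature $(-,+,+)$ and units with $G=c=1$. The cosmological constant is negative, and we choose the unit of length so that $\Lambda=-1$. The singular reference metric is $C^{2}\partial_{\mu}\phi\,\partial_{\nu}\phi$, where $C>0$ and $\phi$ is a St\"uckelberg field of period $2\pi$. When $\phi$ equals the polar angle $\theta$, this is the usual choice ${\rm diag}(0,0,C^{2})$. Since it has rank one, the only nonzero dRGT potential is $U_{1}=C|\nabla\phi|$, and the action is \cite{Hendi}
\begin{equation}
I=\frac{1}{16\pi}\int d^{3}x\sqrt{-g}\left(\mathcal{R}-2\Lambda-2r_{0}|\nabla\phi|\right)+I_{matter},\qquad r_{0}=-\frac{m^{2}c_{1}C}{2}.
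\end{equation}
Here $m$ is the graviton mass and $c_{1}$ is a constant. Square-root scalar actions of this kind were related to massive gravity in Ref. \cite{Taylor}. With $n_{\mu}=\partial_{\mu}\phi/|\nabla\phi|$, the field equations are
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}+r_{0}|\nabla\phi|\,(g_{\mu\nu}-n_{\mu}n_{\nu})=8\pi T_{\mu\nu},\qquad r_{0}\nabla_{\mu}n^{\mu}=0. \label{field}
\end{equation}
The mass term thus acts as a cloud of strings \cite{Letelier}, whose worldsheets are the surfaces of constant $\phi$. We call these surfaces leaves. We assume $r_{0}\geq0$, so that the strings do not have negative energy. The case $r_{0}=0$ is GR. The trace of Eq. (\ref{field}) reads
\begin{equation}
\mathcal{R}=6\Lambda+4r_{0}|\nabla\phi|-16\pi T^{\mu}_{\ \mu}. \label{trace}
\end{equation}

For matter with constant density $\rho_{v}$ and pressure $-\rho_{v}$, the static solution with $\phi=\theta$ is
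\begin{equation}
ds^{2}=-f\,dt^{2}+\frac{dr^{2}}{f}+r^{2}d\theta^{2},\qquad f=f_{0}-(\Lambda+8\pi\rho_{v})r^{2}-2r_{0}r, \label{static}
\end{equation}
where $f_{0}$ is a constant. Up to the sign conventions for $\Lambda$ and $c_{1}$, the interior and the exterior of Ref. \cite{Source} both have this form.

\section{$3D$ Gravastars Structure}

The gravastar consists of an interior $r<R$, a thin shell at $r=R$, and an exterior $r>R$. We label the interior by $-$ and the exterior by $+$.

\subsection{Interior Spacetime}

For the metric (\ref{static}), Eq. (\ref{trace}) gives $\mathcal{R}=6(\Lambda+8\pi\rho_{v})+4r_{0}/r$. Hence the interior of Ref. \cite{Source} has a curvature singularity at the center for every $f_{0}$, unless $r_{0}=0$. A similar divergence in four dimensions was noted in Ref. \cite{Hansraj}.

Changing the matter or giving up circular symmetry does not help. Consider a static spatial disc with $\oint d\phi=2\pi$ on its boundary. By Stokes' theorem, $\phi$ cannot be smooth on the whole disc. If it is smooth away from finitely many points, then it winds around at least one of them. For a continuous nondegenerate metric, this point is surrounded by arbitrarily short loops, so $|\nabla\phi|$ is unbounded near it. By Eq. (\ref{trace}), the curvature or the matter stress is then unbounded for $r_{0}\neq0$.

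We therefore let the strings end on the shell. The field $\phi$ and the mass term are present only for $r\geq R$, and the core is a vacuum phase with a massless graviton. It has the regular metric function
\begin{equation}
f_{-}=1-\Lambda_{-}r^{2},\qquad \Lambda_{-}=\Lambda+8\pi\rho_{v}.
\end{equation}
We assume $\rho_{v}\geq0$ and $f_{-}(R)>0$. The core is de Sitter when $\Lambda_{-}>0$.

\subsection{Intermediate Thin Shell}

We identify the particles of the shell with the ends of the strings. With $h_{ab}$ the induced metric, the action of the shell is
\begin{equation}
I_{shell}=-\int d^{2}\xi\sqrt{-h}\;\sigma(\varrho),\qquad \varrho=\sqrt{h^{ab}\partial_{a}\phi\,\partial_{b}\phi}.
\end{equation}
It describes a perfect fluid which flows along the lines of constant $\phi$. The line density is $\sigma$, the pressure is $p=\varrho\,d\sigma/d\varrho-\sigma$, and the squared sound speed is $\eta=dp/d\sigma$. Throughout the paper we assume
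\begin{equation}
\sigma>0,\qquad \sigma+p>0,\qquad \eta>0. \label{assume}
\end{equation}
Any such values are realized by $\sigma=\sigma_{0}+\kappa\varrho^{1+\eta}$ with suitable constants $\sigma_{0}$ and $\kappa>0$. For $\eta=1$, this is the stiff fluid of Ref. \cite{MM} together with a constant tension $\sigma_{0}$.

\subsection{Exterior Region}

The exterior is the vacuum solution
\begin{equation}
f_{+}=r^{2}-2r_{0}r-M=x^{2}+\Delta,\qquad x=r-r_{0},\qquad \Delta=-M-r_{0}^{2}.
\end{equation}
The mass parameter $M$ is normalized so that empty AdS has $M=-1$. For $r_{0}>0$, this is the BTZ black hole of massive gravity when $\Delta\leq0$, and it is extremal when $\Delta=0$. The gravastar has no horizon, so we require $f_{+}>0$ for all $r\geq R$. We write $f_{R}=f_{+}(R)$. The tortoise coordinate $y=\int_{R}^{r}dr/f_{+}$ then covers a finite interval $[0,L]$.

\subsection{Junction Condition}

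Let $u$ be the velocity of the fluid, $e$ the unit tangent to the shell orthogonal to $u$, and $\nu$ the outward unit normal. The extrinsic curvature has the components
\begin{equation}
a=\nu\cdot\nabla_{u}u,\qquad b=e\cdot\nabla_{e}\nu,\qquad j=e\cdot\nabla_{u}\nu .
\end{equation}
For a shell of any shape, the Israel conditions \cite{Israel} require equal induced metrics on the two sides and
\begin{equation}
\Sigma\equiv8\pi\sigma=b_{-}-b_{+},\qquad P\equiv8\pi p=a_{+}-a_{-},\qquad j_{+}=j_{-}. \label{Israel}
\end{equation}
The equation of motion of $\phi$ on the shell follows from these by the Codazzi identity.

For the static shell, $a=f'/(2\sqrt{f})$, $b=\sqrt{f}/R$ and $j=0$. We introduce
\begin{equation}
D_{\pm}=b_{\pm}-a_{\pm},\qquad \epsilon_{\pm}=\tfrac{1}{2}f_{\pm}''-a_{\pm}^{2},\qquad E=\Sigma+P=D_{-}-D_{+},\qquad q=\frac{r_{0}}{R}.
\end{equation}
Substituting $f_{\pm}$, one finds
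\begin{equation}
b_{-}D_{-}=\frac{1}{R^{2}},\qquad \epsilon_{-}=a_{-}D_{-},\qquad \epsilon_{+}=\frac{\Delta}{f_{R}}=q+a_{+}D_{+}. \label{back}
\end{equation}

The sign of the pressure can be read off from $a_{+}=(R-r_{0})/\sqrt{f_{R}}$ and $a_{-}=-\Lambda_{-}R/\sqrt{f_{-}}$. Note that $\Lambda_{-}\geq-1$ implies $a_{-}<1$, and $\sigma>0$ implies $f_{R}<f_{-}(R)$. If $r_{0}=0$, then $a_{+}>R/\sqrt{f_{-}}\geq a_{-}$. If $\Delta\leq0$, then $R>r_{0}$ and $a_{+}\geq1$. If $\Lambda_{-}\geq0$ and $R>r_{0}$, then $a_{+}>0\geq a_{-}$. Therefore
\begin{equation}
p>0\quad\mbox{if}\quad r_{0}=0,\quad\mbox{or}\quad\Delta\leq0,\quad\mbox{or}\quad(\Lambda_{-}\geq0\ \mbox{and}\ R>r_{0}). \label{ppos}
\end{equation}
For $R<r_{0}$, on the other hand, the pull of the strings can put the shell under tension.

\section{Stability}

We call a gravastar linearly stable if, for every angular number $l\geq0$, the gauge-invariant quantities of every smooth solution of the linearized equations remain bounded in time. The metric, the St\"uckelberg field and the shell are all perturbed. We first take $r_{0}>0$ and $l\geq1$, and set
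\begin{equation}
k=\frac{l}{R},\qquad z_{\pm}=k^{2}-b_{\pm}D_{\pm},\qquad \mu=k^{2}-b_{+}D_{-}.
\end{equation}
Equations (\ref{assume}) and (\ref{back}) give
\begin{equation}
z_{-}=\frac{l^{2}-1}{R^{2}}\geq0,\qquad \mu=z_{-}+\Sigma D_{-}>0,\qquad z_{+}=\mu+Eb_{+}>0. \label{zpos}
\end{equation}

\subsection{Perturbations of the Exterior Region}

We use $\phi$ as a coordinate and write
\begin{equation}
ds^{2}=\gamma_{AB}(dx^{A}+N^{A}d\phi)(dx^{B}+N^{B}d\phi)+N^{2}d\phi^{2},
\end{equation}
so that $|\nabla\phi|=1/N$. The background has $\gamma=f_{+}(-dt^{2}+dy^{2})$, $N=r$ and $N^{A}=0$. Hats denote the curvature and the derivative of $\gamma$. The extrinsic curvature $K_{AB}$ of the leaves is of first order. To this order, Eqs. (\ref{field}) are equivalent to
\begin{equation}
\hat{\mathcal{R}}=-2,\qquad K^{A}_{\ A}=0,\qquad \hat{\nabla}^{A}K_{AB}=0,\qquad
\hat{\nabla}_{A}\hat{\nabla}_{B}N+\partial_{\phi}K_{AB}=(N-r_{0})\gamma_{AB}. \label{leaf}
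\end{equation}
These are the Gauss equation, the equation of $\phi$, the Codazzi equation, and the tangential part of the Ricci tensor. A related appearance of string equations in $3D$ gravity was studied in Ref. \cite{BMP}.

Each leaf is simply connected and has constant curvature. We can therefore set $\delta\gamma_{AB}=0$ by a change of coordinates on each leaf, and then $K_{AB}=-\hat{\nabla}_{(A}N_{B)}/r$. For $l\geq1$, we define $\chi$ and $X_{A}$ by
\begin{equation}
\delta N=\partial_{\phi}\chi,\qquad N_{A}=r\partial_{A}\chi-\chi\partial_{A}r+X_{A}.
\end{equation}
The last of Eqs. (\ref{leaf}) gives $K_{AB}=\chi\gamma_{AB}-\hat{\nabla}_{A}\hat{\nabla}_{B}\chi$. Comparing the two expressions for $K_{AB}$, and using $\hat{\nabla}_{A}\hat{\nabla}_{B}r=x\gamma_{AB}$, we get $\hat{\nabla}_{(A}X_{B)}=-r_{0}\chi\gamma_{AB}$. So $X$ is a conformal Killing vector of the leaf, which means that
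\begin{equation}
X=-r_{0}(\tilde{w}\,\partial_{t}+w\,\partial_{y}),\qquad \tilde{w}_{t}=w_{y},\qquad \tilde{w}_{y}=w_{t},\qquad \chi=w_{y}+xw .
\end{equation}
Subscripts $t$ and $y$ on scalar functions denote derivatives. In particular, $w_{tt}=w_{yy}$. With $W=w_{tt}+\Delta w$, and using $x_{y}=f_{+}$, we obtain
\begin{equation}
\chi_{y}=x\chi+W,\qquad \chi_{tt}+\Delta\chi=W_{y}+xW,\qquad K_{tt}=K_{yy}=-W_{y},\qquad K_{ty}=-W_{t}. \label{chi}
\end{equation}
This $K_{AB}$ is traceless and conserved. Thus all of Eqs. (\ref{leaf}) hold, and we have their general solution for $l\geq1$.

At $y=L$, the conformal boundary has the metric
\[
-\left[dt-(w_{t}+r_{0}\tilde{w})d\phi\right]^{2}+(1+\partial_{\phi}w)^{2}d\phi^{2}.
\]
We impose the reflecting boundary condition. That is, the conformal metric and the boundary value of $\phi$ must agree with those of the background, up to a diffeomorphism of the boundary. This happens exactly when $\phi$ is harmonic on the boundary, since its conjugate function then serves as the time coordinate. The condition is therefore
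\begin{equation}
w_{tt}+l^{2}w+r_{0}w_{y}=0\qquad\mbox{at }y=L. \label{bcw}
\end{equation}

We remove the remaining gauge freedom by a Darboux transformation, a standard tool in black hole perturbation theory \cite{Darboux}. Let
\begin{equation}
H=\frac{l^{2}+r_{0}x-\Delta}{\sqrt{f_{+}}},\qquad \Phi=Hw_{y}-H_{y}w .
\end{equation}
One checks that $H_{y}=r_{0}\sqrt{f_{+}}-xH$ and $H_{yy}=-\Delta H$, with $H(L)=r_{0}$ and $H_{y}(L)=\Delta-l^{2}$. The numerator of $H$ increases with $r$ and equals $R^{2}z_{+}>0$ at the shell. Hence $H$ is smooth and positive on $[0,L]$. It follows that $\Phi_{y}=HW$, and that the wave equation and Eq. (\ref{bcw}) become
\begin{equation}
\Phi_{tt}+\Delta\Phi=H^{2}\left(H^{-2}\Phi_{y}\right)_{y},\qquad (\Phi_{y}+r_{0}\Phi)\big|_{y=L}=0. \label{master}
\end{equation}

Conversely, let $\Phi$ solve Eq. (\ref{master}). Then the equations $Hw_{y}-H_{y}w=\Phi$ and $w_{tt}+\Delta w=\Phi_{y}/H$ are compatible, and their solution obeys the wave equation and Eq. (\ref{bcw}). It is unique up to adding $H(y)\varpi(t)$ with $\varpi_{tt}+\Delta\varpi=0$, and $\tilde{w}$ is then fixed up to a constant. This three-parameter freedom is the one generated by $\phi$-dependent isometries of the leaves. So $\Phi$ is gauge invariant and determines the exterior perturbation up to gauge.

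\subsection{Perturbed Junction Condition}

A dot denotes the derivative with respect to the proper time of the shell. Let $\lambda=-\delta\varrho/\varrho$ be the relative stretching of the shell, and let $\mathcal{A}=e\cdot\nabla_{u}u$ be its tangential acceleration. For $l\geq1$, these two scalars determine the induced metric up to a relabeling of time. We take $\lambda$, $\delta a$, $\delta b$ and the radial displacements proportional to $\cos l\phi$. Then $\mathcal{A}$, $j$, $\chi$, $w$ and the tangential displacement are proportional to $\sin l\phi$. All other perturbations follow by rotation, and we use the same letters for the amplitudes.

The core is simply connected and has constant curvature, so its perturbations are pure gauge. Seen from inside, the particles are displaced by proper distances $\zeta$ radially and $\psi$ tangentially. Let $(u_{0},e_{0},\nu_{0})$ be the static orthonormal frame, and let $s=R\phi$. Then
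\[
u=u_{0}+\dot{\zeta}\nu_{0}+\dot{\psi}e_{0},\qquad e=e_{0}+\partial_{s}\zeta\,\nu_{0}+\dot{\psi}u_{0},\qquad \nu=\nu_{0}+\dot{\zeta}u_{0}-\partial_{s}\zeta\,e_{0}.
\]
The static frame satisfies $\nabla_{u_{0}}\nu_{0}=au_{0}$ and $\nabla_{e_{0}}\nu_{0}=be_{0}$. The proper radial derivatives of $a$ and $b$ are $\epsilon$ and $-bD$. Hence
\begin{align}
&\lambda=b_{-}\zeta+k\psi,\qquad \mathcal{A}=\ddot{\psi}-ka_{-}\zeta,\qquad \delta a_{-}=\ddot{\zeta}+\epsilon_{-}\zeta, \notag\\
&j_{-}=\dot{U},\qquad \delta b_{-}=kU-D_{-}\lambda,\qquad\mbox{where}\quad U=D_{-}\psi+k\zeta. \label{in}
\end{align}

Seen from outside, each particle stays on its leaf, at $r=R+\sqrt{f_{R}}\,\zeta_{+}$. Let $\hat{\nu}$ be the outward unit vector tangent to the leaf and orthogonal to $u$. The strings need not meet the shell at a right angle, so $\nu=\hat{\nu}+\alpha n$ and $e=n-\alpha\hat{\nu}$. We define $v=\sqrt{f_{R}}\,w$ and $V=W/\sqrt{f_{R}}$ at $y=0$. Since $n=N^{-1}(\partial_{\phi}-N^{A}\partial_{A})$, we have
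\begin{equation}
\alpha=k\zeta_{+}-\frac{N^{r}}{R\sqrt{f_{R}}}=k\zeta_{+}+D_{+}\chi+qv-V.
\end{equation}
To first order, the tangential acceleration is $-K(u,u)-a_{+}\alpha$. Likewise, $j=\dot{\alpha}-K(u,\hat{\nu})$ and $b=\hat{\nu}\cdot\nabla\ln N+\partial_{s}\alpha$. Using Eq. (\ref{chi}), we find
\begin{align}
&\lambda_{+}=b_{+}\zeta_{+}+k\chi,\qquad \mathcal{A}_{+}=\frac{W_{y}}{f_{R}}-a_{+}\alpha,\qquad \delta a_{+}=\ddot{\zeta}_{+}+\epsilon_{+}\zeta_{+}, \notag\\
&j_{+}=\dot{U}_{+},\qquad \delta b_{+}=kU_{+}-D_{+}\lambda_{+},\qquad\mbox{where}\quad U_{+}=V+\alpha=D_{+}\chi+k\zeta_{+}+qv. \label{out}
\end{align}

The equation of state gives $\delta\Sigma=-E\lambda$ and $\delta P=-\eta E\lambda$. So the junction conditions are equivalent to the four equations
\begin{equation}
\lambda_{+}=\lambda,\qquad U_{+}=U,\qquad Z_{1}\equiv\mathcal{A}_{+}-\mathcal{A}=0,\qquad Z_{2}\equiv\delta a_{+}-\delta a_{-}+\eta E\lambda=0.
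\end{equation}
The first one fixes $\zeta_{+}$. To express the second, we define
\[
\Psi\equiv\frac{\Phi(0)}{H(0)}=\chi-\frac{qb_{+}v}{z_{+}}.
\]
Then $k\lambda_{+}-b_{+}U_{+}=z_{+}\Psi$, and the second equation becomes
\begin{equation}
z_{+}\Psi=k\Sigma\zeta+\mu\psi. \label{Psi}
\end{equation}
This fixes $\psi$ in terms of $\zeta$ and $\Phi$.

For the last two equations, we apply the operator $(d/d\tau)^{2}+\epsilon_{\pm}$, with $\tau$ the proper time, to the expressions for $\lambda$ and $U$ on each side. We use $\ddot{\psi}+\epsilon_{-}\psi=\mathcal{A}+a_{-}U$, $\ddot{\chi}+\epsilon_{+}\chi=\mathcal{A}_{+}+a_{+}U$ and $\ddot{v}+\epsilon_{+}v=V$. The result is
\begin{align}
\ddot{\lambda}+\epsilon_{\pm}\lambda&=b_{\pm}\delta a_{\pm}+k(\mathcal{A}_{\pm}+a_{\pm}U), \notag\\
\ddot{U}+\epsilon_{\pm}U&=k\,\delta a_{\pm}+D_{\pm}(\mathcal{A}_{\pm}+a_{\pm}U)+q_{\pm}V,
\end{align}
where $\mathcal{A}_{-}=\mathcal{A}$, $q_{+}=q$ and $q_{-}=0$. Subtracting the two sides, and using $kU=z_{-}\zeta+D_{-}\lambda$, we obtain
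\begin{align}
b_{+}Z_{2}+kZ_{1}&=\Sigma\ddot{\zeta}+\Theta\zeta+B\lambda, \label{S1}\\
kZ_{2}+D_{+}Z_{1}&=E(\mathcal{A}+\eta k\lambda)+q(U-V), \label{S2}
\end{align}
where
\begin{align}
\Theta&=\Sigma\epsilon_{-}-Pz_{-}=a_{-}\mu-a_{+}z_{-}, \notag\\
B&=\eta Eb_{+}+\epsilon_{+}-a_{+}D_{-}=E(\eta b_{+}-a_{+})+q. \label{TB}
\end{align}
The left sides form a linear system with determinant $-z_{+}\neq0$. Therefore $Z_{1}=Z_{2}=0$ if and only if the right sides of Eqs. (\ref{S1}) and (\ref{S2}) vanish. These are the normal and the tangential equations of motion of the shell.

\subsection{Conserved Energy}

We eliminate $\psi$ by Eq. (\ref{Psi}), and we use the normal equation of motion to remove $\ddot{\zeta}$ from $\mathcal{A}$. This gives
\begin{equation}
\mu\lambda=b_{+}z_{-}\zeta+kz_{+}\Psi,\qquad \mu U=kz_{-}\zeta+D_{-}z_{+}\Psi,\qquad \mu\mathcal{A}=z_{+}\ddot{\Psi}+kB\lambda-ka_{+}z_{-}\zeta. \label{inv}
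\end{equation}
After multiplying the normal equation by $z_{-}/\mu$, the two equations of motion take the symmetric form
\begin{equation}
\mathcal{M}_{1}\ddot{\zeta}+S_{11}\zeta+S_{12}\Psi=0,\qquad \mathcal{M}_{2}\ddot{\Psi}+S_{12}\zeta+S_{22}\Psi=qV, \label{sym}
\end{equation}
with
\begin{align}
&\mathcal{M}_{1}=\frac{\Sigma z_{-}}{\mu},\qquad \mathcal{M}_{2}=\frac{Ez_{+}}{\mu},\qquad S_{11}=\frac{z_{-}J}{\mu^{2}},\qquad J=\Theta\mu+Bb_{+}z_{-}, \notag\\
&S_{12}=\frac{kBz_{-}z_{+}}{\mu^{2}},\qquad S_{22}=\frac{z_{+}}{\mu^{2}}\left[Ek^{2}B+\mu(\eta Ek^{2}+qD_{-})\right].
\end{align}
Indeed, the coefficient of $\zeta$ in the tangential equation is
\[
\frac{kz_{-}}{\mu^{2}}\left[\mu(\eta Eb_{+}-Ea_{+}+q)+EBb_{+}\right],
\]
which equals $S_{12}$ by Eqs. (\ref{zpos}) and (\ref{TB}). The system (\ref{master}), (\ref{sym}) conserves the energy $\mathcal{E}$ given by
\begin{align}
2\mathcal{E}={}&\mathcal{M}_{1}\dot{\zeta}^{2}+\mathcal{M}_{2}\dot{\Psi}^{2}+S_{11}\zeta^{2}+2S_{12}\zeta\Psi+S_{22}\Psi^{2} \notag\\
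&+\frac{q}{\sqrt{f_{R}}}\left[\int_{0}^{L}\frac{\Phi_{t}^{2}+\Phi_{y}^{2}+\Delta\Phi^{2}}{H^{2}}\,dy+\frac{\Phi(L)^{2}}{r_{0}}\right]. \label{energy}
\end{align}
To see this, note that the first line changes at the rate $2qV\dot{\Psi}$ by Eq. (\ref{sym}). The second line changes at the opposite rate, by Eq. (\ref{master}) and $\Phi_{y}=HW$.

For $l\geq2$, the kinetic part of $\mathcal{E}$ is positive. The interval is finite and $H$ is smooth and positive. So the squared frequencies $\omega^{2}$ are the eigenvalues of a self-adjoint problem with a discrete spectrum bounded from below. The lowest one is the minimum of the Rayleigh quotient, the ratio of the potential form to the kinetic form. There are three cases.
\begin{itemize}
\item If the potential form is positive definite, then $\mathcal{E}$ bounds $\zeta$ and $\Phi$. Time derivatives of a solution are again solutions, so they are bounded too, and so are all the invariants in Eqs. (\ref{chi}), (\ref{in}) and (\ref{out}), namely $K_{AB}$, $\lambda$, $\mathcal{A}$, $\delta a$, $\delta b$ and $j$.
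\item If the minimum is negative, there is an exponentially growing solution.
\item If the minimum is zero, there is a linearly growing solution.
\end{itemize}
All steps of the reduction were reversible, so the growing solutions solve the full linearized equations.

\subsection{Unstable Configurations}

The trial configuration $\zeta=1$, $\Phi=0$ shows that the lowest proper frequency obeys
\begin{equation}
\omega^{2}\leq\frac{S_{11}}{\mathcal{M}_{1}}=\frac{J}{\Sigma\mu}=-\frac{p}{\sigma}\,\frac{l^{2}}{R^{2}}+O(1)\qquad(l\rightarrow\infty). \label{buckle}
\end{equation}
This bound also holds for $r_{0}=0$. In that case the exterior has constant curvature, and the shell is simply displaced in it by $(\zeta_{+},\chi)$. Equations (\ref{in}) then apply on both sides, and the same steps give Eq. (\ref{sym}) with $q=0$ and with $\Psi=\chi$.

We conclude that \emph{every gravastar with $p>0$ has exponentially growing modes for all large $l$}. This is the $3D$ counterpart of the instability found in Ref. \cite{Yang}. By Eq. (\ref{ppos}), \emph{every gravastar of the model is unstable if $r_{0}=0$, or if its exterior is that of a black hole}.

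In the rest of this section we take a de Sitter or flat core, $\Lambda_{-}\geq0$. Configurations with $R>r_{0}$ are unstable by Eq. (\ref{ppos}), so it remains to study $R\leq r_{0}$. In this case $\Delta=f_{+}(r_{0})>0$, and
\begin{equation}
a_{\pm}\leq0,\qquad \epsilon_{-}\leq0,\qquad \epsilon_{+}>0,\qquad B>0,\qquad S_{22}>0. \label{signs}
\end{equation}

\subsection{The Modes $l=0$ and $l=1$}

For $l=1$ we have $z_{-}=0$, so $\zeta$ drops out of Eqs. (\ref{inv}) and (\ref{energy}). The remaining energy is positive by Eq. (\ref{signs}), and it bounds $\Phi$. The normal equation reads $\delta a_{-}=-B\lambda/\Sigma$, so this invariant is bounded as well. The solutions of $\ddot{\zeta}+\epsilon_{-}\zeta=0$ with $\Phi=0$ change no invariant, and they correspond to isometries of the core. Hence the mode $l=1$ is stable.

For $l=0$, radial and rotational perturbations decouple by the reflection $\phi\rightarrow-\phi$. In the radial sector, Eq. (\ref{leaf}) gives $\hat{\nabla}_{A}\hat{\nabla}_{B}\delta N=\delta N\gamma_{AB}$. Two of its three solutions come from isometries of the leaves. The third, $\delta N\propto x$, changes $M$. At fixed $M$ we have $\delta b_{\pm}=-D_{\pm}\lambda$, which already gives $\delta\Sigma=-E\lambda$. So the junction condition forces $\delta M=0$. With $\lambda=b_{-}\zeta=b_{+}\zeta_{+}$, the condition $Z_{2}=0$ becomes
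\begin{equation}
\Sigma\ddot{\lambda}+\left(b_{-}\epsilon_{+}-b_{+}\epsilon_{-}+\eta Eb_{+}b_{-}\right)\lambda=0.
\end{equation}
The bracket is positive by Eq. (\ref{signs}), so the radial mode is stable. As a check, for $r_{0}=0$ and $\Lambda_{-}=\Lambda$ the positivity of this bracket is the criterion of Ref. \cite{Bunney}.

In the rotational sector, the exterior metric is $\gamma+r^{2}(d\phi+\mathcal{B}_{A}dx^{A})^{2}$. The quadratic Lagrangian on the leaf is proportional to $-\frac{1}{4}r^{3}\mathcal{F}_{AB}\mathcal{F}^{AB}-r_{0}r^{2}\mathcal{B}_{A}\mathcal{B}^{A}$, where $\mathcal{F}=d\mathcal{B}$. In terms of $\Pi=r^{3}\mathcal{F}_{ty}/f_{+}$, the field equations are
\begin{equation}
\mathcal{B}_{y}=-\frac{\Pi_{t}}{2r_{0}r^{2}},\qquad \mathcal{B}_{t}=-\frac{\Pi_{y}}{2r_{0}r^{2}},\qquad \Pi_{tt}=r^{2}\left(r^{-2}\Pi_{y}\right)_{y}-\frac{2r_{0}f_{+}}{r}\,\Pi .
\end{equation}
The reflecting condition sets $\mathcal{B}_{t}=0$ at infinity, where $\Pi$ is then finite. At the shell, equality of the induced metrics gives $\dot{\psi}=R\mathcal{B}_{t}/\sqrt{f_{R}}$. Also, $j_{-}=D_{-}\dot{\psi}$ and $j_{+}=D_{+}\dot{\psi}-\Pi/(2R^{2})$. So the junction condition is $\Pi_{y}=q\sqrt{f_{R}}\,\Pi/E$ at $y=0$. It follows that the positive quantity
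\begin{equation}
\int_{0}^{L}\left(\Pi_{t}^{2}+\Pi_{y}^{2}+\frac{2r_{0}f_{+}}{r}\,\Pi^{2}\right)\frac{dy}{r^{2}}+\frac{q\sqrt{f_{R}}}{ER^{2}}\,\Pi(0)^{2}
\end{equation}
is conserved, and this sector is stable too.

\subsection{The Modes $l\geq2$ and the Stability Criterion}

Since $\Delta>0$, the potential part of the second line of Eq. (\ref{energy}) is positive. At fixed $\Psi$, it is minimized by the static solution of Eq. (\ref{master}). Up to a factor, this solution comes from $w=L+r_{0}/l^{2}-y$, which obeys Eq. (\ref{bcw}). Define
\begin{equation}
\mathcal{L}=\sqrt{f_{R}}\left(L+\frac{r_{0}}{l^{2}}\right),\qquad L=\frac{1}{\sqrt{\Delta}}\left(\frac{\pi}{2}+\arctan\frac{r_{0}-R}{\sqrt{\Delta}}\right).
\end{equation}
The static solution has $V=\epsilon_{+}\mathcal{L}$ and $\Psi=-\mathcal{N}/z_{+}$, where $\mathcal{N}=z_{+}(1-a_{+}\mathcal{L})+qb_{+}\mathcal{L}>0$. An integration by parts shows that the minimum is $-qV\Psi=q\Gamma\Psi^{2}$, with $\Gamma=\epsilon_{+}\mathcal{L}z_{+}/\mathcal{N}>0$. Because $S_{22}+q\Gamma>0$, the potential form is positive definite if and only if
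\begin{equation}
\mathcal{D}\equiv S_{11}(S_{22}+q\Gamma)-S_{12}^{2}>0 .
\end{equation}

To evaluate $\mathcal{D}$, let $F=\Theta(\eta Ek^{2}+qD_{-})-B(qz_{-}-Ek^{2}a_{-})$. From Eq. (\ref{TB}) we have
\[
b_{+}(\eta Ek^{2}+qD_{-})=(B+Ea_{+})k^{2}-q\mu .
\]
Together with $\Theta=a_{-}\mu-a_{+}z_{-}$, $z_{+}=\mu+Eb_{+}$ and $\epsilon_{+}-q=a_{+}D_{+}$, this gives the two identities
\begin{equation}
S_{11}S_{22}-S_{12}^{2}=\frac{z_{-}z_{+}}{\mu^{2}}F,\qquad b_{+}F+\epsilon_{+}J=z_{+}\left[a_{+}D_{-}\Theta+B(a_{-}k^{2}-a_{+}z_{-})\right].
\end{equation}
Combining them, we arrive at
\begin{equation}
\mathcal{D}=\frac{z_{-}z_{+}^{2}}{\mu^{2}\mathcal{N}}\,Q,\qquad Q=\Theta\,(\eta E\mathcal{K}+qD_{-})-B\,\mathcal{G}, \label{Q}
\end{equation}
where
\begin{equation}
\mathcal{K}=k^{2}(1-a_{+}\mathcal{L})>0,\qquad \mathcal{G}=qz_{-}-a_{-}\left(qk^{2}\mathcal{L}+E\mathcal{K}\right)\geq0 .
\end{equation}
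So the mode $l\geq2$ is stable if and only if $Q>0$.

We now show that $l=2$ decides all the higher modes. The quantity $k^{2}\mathcal{L}=k^{2}\sqrt{f_{R}}L+qb_{+}$ is an affine function of $z_{-}=k^{2}-R^{-2}$. Therefore $Q$ is a quadratic polynomial in $z_{-}$, with leading coefficient $-P\eta E(1-a_{+}\sqrt{f_{R}}L)$. At $z_{-}=0$ we have $\Theta=\Sigma\epsilon_{-}\leq0$, and so $Q\leq0$ there. Suppose that $Q>0$ for $l=2$. Then $\Theta>0$ for $l=2$, which requires $P<0$, and hence $a_{+}<0$ and $R<r_{0}$. The leading coefficient is then positive, so $Q/z_{-}$ increases with $z_{-}>0$. Thus $Q>0$ for every $l\geq2$.

Finally, $Q=\eta EQ_{1}-Q_{0}$, where
\begin{equation}
Q_{1}=\Theta\mathcal{K}-b_{+}\mathcal{G},\qquad Q_{0}=(\epsilon_{+}-a_{+}D_{-})\,\mathcal{G}-qD_{-}\Theta \label{Q01}
\end{equation}
do not depend on $\eta$. For $l=2$ we have $\mathcal{G}>0$, and
\[
-a_{+}\mathcal{G}-q\Theta=a_{+}a_{-}(qk^{2}\mathcal{L}+E\mathcal{K})-qa_{-}\mu\geq0 .
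\]
Hence $Q_{0}>0$. Collecting the results of this section, we have proved the following.

\emph{A gravastar with $\Lambda_{-}\geq0$ whose shell satisfies Eq. (\ref{assume}) is linearly stable under all perturbations if and only if}
\begin{equation}
R<r_{0},\qquad Q_{1}>0,\qquad \eta>\eta_{\ast}\equiv\frac{Q_{0}}{EQ_{1}}, \label{crit}
\end{equation}
\emph{where $Q_{0}$ and $Q_{1}$ are evaluated at $l=2$. Every such stable shell has $-\sigma<p<0$, and so it obeys the dominant energy condition.}

\section{Some Features of Stable $3D$ Gravastars}

In this section, we show that the criterion (\ref{crit}) can be met with a causal sound speed, $\eta\leq1$. All quantities are evaluated at $l=2$.

\subsection{Range of Masses}

Fix $r_{0}>0$, $\Lambda_{-}\geq0$ and $-1<M<-r_{0}^{2}$, and let $\varsigma=\sqrt{-M}<1$. As $R\rightarrow0$, we have $a_{+}\rightarrow-r_{0}/\varsigma$ and $a_{-}=O(R)$, while $\mathcal{L}$ stays finite. Moreover,
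\begin{equation}
b_{+}\simeq\frac{\varsigma}{R},\qquad D_{-}\simeq\frac{1}{R},\qquad \Sigma\simeq E\simeq\frac{1-\varsigma}{R},\qquad \Theta\simeq\frac{3r_{0}}{\varsigma R^{2}},\qquad \mathcal{G}\simeq\frac{3r_{0}}{R^{3}}.
\end{equation}
So $\sigma>0$ and $\sigma+p>0$ for small $R$. Since $\mathcal{K}\geq4/R^{2}$, Eq. (\ref{Q01}) gives
\begin{equation}
Q_{1}\geq\frac{3r_{0}}{R^{4}}\left(\frac{4}{\varsigma}-\varsigma\right)+O(R^{-3}),\qquad Q_{0}=O(R^{-4}).
\end{equation}
Thus $Q_{1}>0$ and $\eta_{\ast}=O(R)$. For any given $\eta>0$, all sufficiently small gravastars of this family are stable.

Together with the instability (\ref{buckle}), this determines the range of masses above that of AdS. \emph{An exterior with $M>-1$ surrounds some linearly stable gravastar of the model if and only if $r_{0}>0$ and $M<-r_{0}^{2}$.} The upper limit is the mass of the extremal black hole. The core can be taken to be de Sitter with any $\Lambda_{-}>0$, and the shell can have any sound speed $0<\eta\leq1$.

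\subsection{Surface Redshift}

Now fix $0<r_{0}<1$, a value $0\leq\Lambda_{-}<r_{0}^{-2}$, and a number $0<A<1$. Consider the family
\begin{equation}
R=r_{0}-A\sqrt{\frac{\Delta}{1-A^{2}}},\qquad \Delta\rightarrow0^{+}.
\end{equation}
It has $a_{+}=-A$ and $f_{R}=\Delta/(1-A^{2})$. The redshift factor $f_{R}^{-1/2}$ diverges, and so does the light travel time $L>\pi/(2\sqrt{\Delta})$. The radius tends to $r_{0}$, and the geometry at $r>r_{0}$ tends to that of the extremal black hole. This is a quasi-black hole limit of the kind discussed in Ref. \cite{Lemos}.

In this limit, $b_{+}\rightarrow0$ and $q\rightarrow1$. The density and the pressure stay finite, and
\begin{equation}
\Sigma\rightarrow b_{-},\qquad E\rightarrow D_{-}-A,\qquad \Theta\rightarrow\frac{3A-4|a_{-}|}{r_{0}^{2}},\qquad \mathcal{L}\rightarrow\frac{\pi/2+\arcsin A}{\sqrt{1-A^{2}}}.
\end{equation}
The interior quantities are evaluated at $r=r_{0}$. In particular, $D_{-}=1/(r_{0}\sqrt{f_{-}})>1$, so $E>0$.

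If we next let $A\rightarrow1$, then $\mathcal{L}\rightarrow\infty$. We find $Q_{1}/(k^{2}\mathcal{L})\rightarrow\Theta$ and $Q_{0}/(k^{2}\mathcal{L})\rightarrow|a_{-}|D_{-}^{2}$. For $|a_{-}|<3/4$, it follows that $Q_{1}>0$ and
\begin{equation}
\eta_{\ast}\rightarrow\eta_{\infty}=\frac{|a_{-}|}{f_{-}\,(D_{-}-1)(3-4|a_{-}|)}.
\end{equation}
Suppose that $\eta>\eta_{\infty}$. We can fix $A$ so close to $1$ that the strict inequalities (\ref{crit}) hold in the limit $\Delta\rightarrow0$. By continuity, they then hold for all sufficiently small $\Delta>0$.

Since $\eta_{\infty}\rightarrow0$ as $\Lambda_{-}\rightarrow0$, we reach the following result. \emph{For every $0<r_{0}<1$, every $0<\eta\leq1$ and all sufficiently small $\Lambda_{-}>0$, there are linearly stable gravastars with arbitrarily large surface redshift.}

The curvature of the core need not be small. For example, $r_{0}=1/2$ and $\Lambda_{-}=1=|\Lambda|$ give $f_{-}=3/4$, $|a_{-}|=1/\sqrt{3}$ and $D_{-}=4/\sqrt{3}$. Then
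\begin{equation}
\eta_{\infty}=\frac{4}{48-25\sqrt{3}}\approx0.85,
\end{equation}
so the stiff shell $\eta=1$ is stable arbitrarily close to the extremal black hole.

\section{Conclusion}

In this work, we have studied $3D$ gravastars in dRGT-like massive gravity. We found that the winding of the St\"uckelberg field makes the earlier interior solution singular. Letting the shell carry this winding gives an exact solution with a regular core. We reduced its linear perturbations to one wave equation coupled to the motion of the shell, and we derived the conserved energy (\ref{energy}). For a de Sitter or flat core, the modes $l=0$ and $l=1$ are stable whenever $R<r_{0}$, and the mode $l=2$ decides all the others. This led to the exact criterion (\ref{crit}).

The role of the graviton mass is to pull the shell outward and put it under tension. Without this pull the shell is compressed, and it buckles. With it, there are stable gravastars with causal matter at every mass $-1<M<-r_{0}^{2}$, and they can approach the extremal black hole arbitrarily closely.

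These results have definite limits. They concern an infinitely thin fluid shell, a graviton that is massless in the core, and reflecting conditions at infinity. They are linear, and we make no claim about nonlinear stability. For AdS cores we have proved the energy principle and the instability (\ref{buckle}), but we have not reduced stability to a single inequality. Finally, the stable gravastars imitate only the extremal black hole, since we have shown that a black hole exterior always makes such a shell unstable when $\rho_{v}\geq0$. Whether a thick elastic shell can avoid this instability remains open.

\end{document}
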